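\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
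\newcommand{\fv}{\mathfrak{v}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\up}{{\OO_2\uparrow\OO_1}}
\newcommand{\lb}[2]{[\,#1\,{}_\lambda\,#2\,]}

\title[Reductions for W-algebras by conjugation]{Quantum Hamiltonian reductions for W-algebras by conjugation of the BRST differential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the criterion of Fasquel and Nakatsuka for two affine $\W$-algebras to be related by a quantum Hamiltonian reduction. After adding contractible free fields, an explicit automorphism reduces the problem to the case of nested constraints, which follows from the K\"unneth formula. The argument needs neither screening operators nor geometry, and it works at every level. In particular, in type $A$, the $\W$-algebras of adjacent nilpotent orbits are related by a reduction at every level.
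\end{abstract}
\maketitle

\section{Introduction}
Let $\g$ be a complex simple Lie algebra and $\V^\kk(\g)$ its universal affine vertex algebra at level $\kk\in\C$. Each nilpotent orbit $\OO\subset\g$ gives a BRST functor $\HH_\OO$ and a $\W$-algebra $\W^\kk(\g,\OO)=\HH^0_\OO(\V^\kk(\g))$ \cite{FF90,KRW03}. When $\OO_1\subset\overline{\OO}_2$, one expects to obtain $\W^\kk(\g,\OO_2)$ from $\W^\kk(\g,\OO_1)$ by a further reduction.

Madsen and Ragoucy \cite{MR97} treated cases in which the constraints defining the first algebra are among those defining the second. Genra and Juillard \cite{GJ25} proved a general theorem at all levels, using the Li filtration and the arc spaces of Slodowy slices. They allow half-integral gradings, but for even gradings their hypothesis again makes the constraints nested. Butson and Nair \cite{BN25} treated type $A$ at generic levels through the deformation theory of chiral quantisations. Following \cite{FFFN,FKN24}, Fasquel and Nakatsuka \cite{FN25} found a criterion which does not require nested constraints and which covers all adjacent orbits in type $A$. Their proof compares the screening operators in the Wakimoto resolutions of \cite{Gen20}, and so assumes that the level is generic.

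\subsection*{Main results}
Fix a triangular decomposition $\g=\n\oplus\h\oplus\n^-$. Let $(f_i,\Gamma_i)$, $i=1,2$, be even good pairs with $f_i\in\OO_i$, and let $\g=\bigoplus\g_{i,j}$ be the bi-grading by $(\Gamma_1,\Gamma_2)$. The criterion of \cite{FN25} is
\begin{equation}\tag{$\bigstar$}\label{star}
\n\subset\g_{0,0}\oplus\g_{0,1}\oplus\g_{1,0}\oplus\bigoplus_{i,j>0}\g_{i,j},
\qquad f_\circ:=f_2-f_1\in\g_{0,-1}.
\end{equation}
Under \eqref{star}, the centraliser $\fa$ of $f_1$ in $\g_{0,1}$ gives commuting currents in $\W^\kk(\g,\OO_1)$. Let $\HH_\up$ be the reduction by these currents with the character $(f_\circ,\cdot)$.

\begin{theorem}\label{intro:main}
Assume \eqref{star}. For every $\kk\in\C$, there is an isomorphism of vertex algebras
\[
\HH^\bullet_\up(\W^\kk(\g,\OO_1))\simeq\delta_{\bullet,0}\,\W^\kk(\g,\OO_2).
\]
\end{theorem}

\begin{theorem}\label{intro:modules}
Assume \eqref{star}. The functors $\HH^0_\up\circ\HH^0_{\OO_1}$ and $\HH^0_{\OO_2}$ agree on Weyl modules at every level. At generic levels they are naturally isomorphic on the Kazhdan--Lusztig category.
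\end{theorem}

\begin{theorem}\label{intro:typeA}
For adjacent nilpotent orbits $\OO_1<\OO_2$ of $\sll_N$, there are even good pairs satisfying \eqref{star}. Hence the two theorems above apply to them.
\end{theorem}

At generic levels these are \cite[Theorem 1.1, Corollary 1.2, Theorem 1.3]{FN25}. We use no result of that paper.

The proof has two steps. Let $\m_i$ be the positive part of $\g$ for $\Gamma_i$. First, reducing by $\m_1$ and then by $\fa$ is the same as reducing by $\fl=\fa\ltimes\m_1$. This step is not new. It is the K\"unneth argument of de Boer--Tjin \cite{BT94} and Kac--Wakimoto \cite[\S4]{KW04}, applied to part of the constraints as in \cite[\S3]{MR97}. We write it out for Weyl modules.

The second step is the contribution of this paper. The algebras $\fl$ and $\m_2$ differ in general. We show that their BRST complexes become \emph{isomorphic} after tensoring with Koszul complexes. The isomorphism is a product of two exponentials, and checking it takes a few operator products. It replaces the Wakimoto resolutions and the computation of screening operators in \cite{FN25}.

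The passage from $\fl$ to $\m_2$ is an exchange of Lagrangian subspaces. This idea is familiar from finite $\W$-algebras \cite{GG02,BG07} and from root exchange for Whittaker models \cite{GGS17}. For affine $\W$-algebras, different Lagrangians are compared geometrically in \cite{AKM15,GJ25}, and in \cite{FN25} the exchange appears as a Fourier transform of Wakimoto fields. Our auxiliary fields are modelled on the neutral fields of \cite{KRW03}. Conjugating a BRST differential in order to decouple a tensor factor is also a known device; see \cite{IK94,ACF22}.

\subsection*{Organisation of the paper}
In \S\ref{sec:prelim} we fix notation, and in \S\ref{sec:nested} we treat nested constraints. The main theorems are formulated precisely in \S\ref{sec:QHR} and proved in \S\ref{sec:proof}. Type $A$ is the subject of \S\ref{sec:A}.

\section{Preliminaries on W-algebras}\label{sec:prelim}

\subsection{Good gradings and Weyl modules}
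Let $(\cdot,\cdot)$ be the normalised invariant form on $\g$. An \emph{even good pair} $(f,\Gamma)$ consists of a $\Z$-grading $\g=\bigoplus\g_j$, defined by an element $\Gamma\in\h$, and an element $f\in\g_{-1}$ such that $\ad f$ is injective on $\g_+=\bigoplus_{j>0}\g_j$. By duality, the last condition is equivalent to $[f,\g_{\le0}]=\g_{<0}$. We take $\g_+\subset\n$.

Until the end of \S\ref{sec:proof}, $M$ denotes a Weyl module at level $\kk$, that is, the $\widehat\g$-module induced from a finite-dimensional $\g$-module $E$ on which $t\g[t]$ acts by zero. For $E=\C$ we get $M=\V^\kk(\g)$. We write $a_{(n)}$ for the modes of a field and $ab=a_{(-1)}b$, with products nested from the right.

\subsection{BRST complexes}
Let $\fr\subset\n$ be a subalgebra with basis $(e_i)$ and dual basis $(e_i^*)$. The ghost system $\F(\fr)$ is freely generated by odd fields $\varphi_x$ $(x\in\fr)$ of degree $-1$ and $\varphi^\xi$ $(\xi\in\fr^*)$ of degree $1$. The only non-zero brackets between them are $\lb{\varphi_x}{\varphi^\xi}=\xi(x)$. Put $\varphi^i=\varphi^{e_i^*}$ and
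\[
Q_\fr=\sum_i e_i\varphi^i-\frac12\sum_{i,j}\varphi^i\varphi^j\varphi_{[e_i,e_j]}\ \in\V^\kk(\g)\otimes\F(\fr).
\]
For a character $\chi$ of $\fr$, the BRST complex is
\[
C(\fr,\chi;M)=M\otimes\F(\fr),\qquad d=(Q_\fr+\varphi^\chi)_{(0)}.
\]
It is a differential graded (dg) vertex algebra if $M=\V^\kk(\g)$, and a dg module over that algebra in general.

If $y\in\n$ normalises $\fr$, set $y^\fr=y+\sum_i\varphi_{[y,e_i]}\varphi^i$. For two such elements $y,z$, and for $x\in\fr$ and $\xi\in\fr^*$, Wick's theorem gives
\begin{equation}\label{eq:wick}
\begin{gathered}
\lb{y^\fr}{z^\fr}=[y,z]^\fr,\qquad
\lb{y^\fr}{\varphi_x}=\varphi_{[y,x]},\qquad
\lb{y^\fr}{\varphi^\xi}=-\varphi^{\xi\circ\ad y},\\
\lb{y^\fr}{Q_\fr}=0,\qquad d\varphi_x=x^\fr+\chi(x).
\end{gathered}
\end{equation}
Indeed, $y^\fr_{(0)}$ is the natural action of $y$, under which $Q_\fr$ is invariant. The coefficients of the possible second order poles are combinations of $(y,z)$ and $\operatorname{tr}_\fr(\ad y\ad z)$ with $y,z\in\n$, and these vanish. Moreover, if $\fb\ltimes\fr\subset\n$ with $\fb$ abelian, and $(b_i)$ is a basis of $\fb$, the definition of $Q$ gives
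\begin{equation}\label{eq:semidirect}
Q_{\fb\ltimes\fr}=Q_\fr+\sum_i b_i^\fr\,\varphi^{b_i^*}.
\end{equation}

We need two facts about the space $M\otimes\F(\fr)$.

\emph{Weights.} Let $L$ be the grading in which $E$ has weight $0$, the modes $y_{(n)}$ $(y\in\g)$ and $(\varphi_x)_{(n)}$ have weight $-n$, and $(\varphi^\xi)_{(n)}$ has weight $-n-1$. The weights are non-negative integers and the weight spaces are finite-dimensional.

\emph{PBW bases.} For each $y$ in a basis of $\g$, choose $\tilde y\in y+\F(\fr)$. Then the ordered monomials in the negative modes of the $\tilde y$ and of the ghosts, applied to a basis of $E$, form a basis of $M\otimes\F(\fr)$, for any order of the modes. This holds because $\tilde y_{(n)}$ and $y_{(n)}$ have the same symbol for the PBW filtration of $M$.

\subsection{W-algebras}
For an even good pair $(f,\Gamma)$ with $f\in\OO$, put
\[
C_f(M)=C(\g_+,(f,\cdot);M),\qquad \HH^\bullet_\OO(M)=\HH^\bullet(C_f(M)).
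\]
Then $\W^\kk(\g,\OO)=\HH^0_\OO(\V^\kk(\g))$. Let $(e_i)$ be a homogeneous basis of $\g_+$, and write $y=y_++y_{\le0}$ according to $\g=\g_+\oplus\g_{\le0}$. Set
\[
J^y=y+\sum_i\varphi_{[y,e_i]_+}\varphi^i\qquad(y\in\g_{\le0}).
\]
The fields $J^y$ and $\varphi^i$, together with the vacuum, are closed under the $\lambda$-bracket, and
\begin{equation}\label{eq:KW}
\begin{aligned}
dJ^y&=\sum_i\Bigl(([f,y],e_i)\,\varphi^i+\varphi^iJ^{[e_i,y]_{\le0}}+c_i(y)\,\partial\varphi^i\Bigr),\\
d\varphi^l&=-\frac12\sum_{i,j}e_l^*([e_i,e_j])\,\varphi^i\varphi^j
\end{aligned}
\end{equation}
for some constants $c_i(y)$ \cite[(2.5), (2.6), (4.3)]{KW04}. If $a\in\n\cap\g_0$ commutes with $f$, then $J^a=a^{\g_+}$ is closed by \eqref{eq:wick}. Its class is the usual current of $\W^\kk(\g,\OO)$ attached to $a$ \cite{KRW03}.

\section{Nested constraints}\label{sec:nested}
Fix an even good pair $(f,\Gamma)$. Let $C^-(M)\subset C_f(M)$ be the subspace generated from $E$ by the negative modes of the $J^y$ and the $\varphi^i$. The non-negative modes preserve $E$, so $C^-(M)$ is stable under all modes of these fields. By \eqref{eq:KW} and the formula $dw=\sum_i\varphi^i_{(-1)}e_iw$ for $w\in E$, it is a subcomplex. It lies in non-negative degrees. Let $Z(M)$ be its space of cocycles of degree $0$.

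\begin{lemma}[cf.\ {\cite[\S4]{KW04}}]\label{lem:vanishing}
The complex $C^-(M)/Z(M)$ is acyclic.
\end{lemma}
\begin{proof}
We must show that $C^-(M)$ has no cohomology in positive degrees. Write $d=d_{\mathrm{st}}+d_f$ with $d_{\mathrm{st}}=(Q_{\g_+})_{(0)}$. Then $d_{\mathrm{st}}$ preserves the gradings $L$ and $\Gamma$, while $d_f$ lowers both by one. So $d$ preserves $L-\Gamma$. The eigenspaces of $L-\Gamma$ in $C^-(M)$ are finite-dimensional, because the generating modes have positive degree, with finitely many in each degree. Filtering each eigenspace by $L$, we may replace $d$ by $d_f$.

Now filter by the number of modes. The associated graded complex is $S(R)\otimes E$. Here $R$ is the two-term complex spanned by the $J^y_{(n)}$ and $\varphi^i_{(n)}$ with $n<0$, with differential $J^y_{(n)}\mapsto\sum_i([f,y],e_i)\varphi^i_{(n)}$. This map is onto since $[f,\g_{\le0}]=\g_{<0}$. Hence $\HH(S(R))=S(\HH(R))$ lies in degree $0$.
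\end{proof}

Let $\fa\subset\n\cap\g_0$ be an abelian subalgebra commuting with $f$, with basis $(a_i)$. Put $\fl=\fa\ltimes\g_+$. Let $\chi$ be a linear form on $\fl$ extending $(f,\cdot)|_{\g_+}$; it is a character. By \eqref{eq:semidirect}, $C(\fl,\chi;M)$ is $C_f(M)\otimes\F(\fa)$ with differential $d+d_\fa$, where
\begin{equation}\label{eq:da}
d_\fa=\Bigl(\sum_i\bigl(J^{a_i}+\chi(a_i)\bigr)\varphi^{a_i^*}\Bigr)_{(0)}.
\end{equation}
The modes of $J^{a_i}$ preserve $C^-(M)$ and $Z(M)$, so we have subcomplexes
\begin{equation}\label{eq:inclusions}
Z(M)\otimes\F(\fa)\ \subset\ C^-(M)\otimes\F(\fa)\ \subset\ C(\fl,\chi;M).
\end{equation}

\begin{proposition}[cf.\ {\cite[\S3]{MR97}}]\label{prop:nested}
Both inclusions in \eqref{eq:inclusions} are quasi-isomorphisms. In particular, taking $\fa=0$, we have $\HH^\bullet_\OO(M)=\delta_{\bullet,0}\,Z(M)$.
\end{proposition}
\begin{proof}
The first inclusion has cokernel $N\otimes\F(\fa)$, where $N=C^-(M)/Z(M)$. Let $z=z_0+\dots+z_q$ be a cocycle, with $z_p\in N^p\otimes\F(\fa)$. Then $dz_q=0$, so $z_q=dz'$ for some $z'\in N^{q-1}\otimes\F(\fa)$ by Lemma \ref{lem:vanishing}. The cocycle $z-(d+d_\fa)z'$ has components only in $N^p\otimes\F(\fa)$ with $p<q$. Since $N^p=0$ for $p<0$, induction shows that $z$ is exact.

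For the second inclusion, let $\fs$ be the span of the operators
\[
(\varphi_x)_{(n)},\qquad [\,d+d_\fa,(\varphi_x)_{(n)}]=(x^\fl+\chi(x))_{(n)}\qquad(x\in\g_+,\ n<0).
\]
By \eqref{eq:wick}, $\fs$ is a dg Lie superalgebra, and it is acyclic by construction. Symmetrisation is an isomorphism of complexes $S(\fs)\simeq U(\fs)$, so $\HH(U(\fs))=\C$. The action map
\[
U(\fs)\otimes\bigl(C^-(M)\otimes\F(\fa)\bigr)\longrightarrow C(\fl,\chi;M)
\]
is a morphism of complexes. It is bijective, by the PBW basis attached to the fields $x^\fl+\chi(x)$ $(x\in\g_+)$ and $J^y$ $(y\in\g_{\le0})$. The K\"unneth formula concludes the proof.
\end{proof}

\section{Quantum Hamiltonian reductions}\label{sec:QHR}
Let $(f_1,\Gamma_1)$ and $(f_2,\Gamma_2)$ satisfy \eqref{star}, and put $\g_{++}=\bigoplus_{i,j>0}\g_{i,j}$. The positive parts of $\g$ for $\Gamma_1$ and $\Gamma_2$ are
\[
\m_1=\g_{1,0}\oplus\g_{++},\qquad \m_2=\g_{0,1}\oplus\g_{++}.
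\]
Set
\[
\fp=\m_1+\m_2\subset\n,\qquad \fa=\{x\in\g_{0,1}\mid[f_1,x]=0\},\qquad\chi=(f_2,\cdot)|_\fp .
\]

\begin{lemma}\label{lem:linear}
\begin{enumerate}
\item The subalgebras $\g_{0,1}$ and $\g_{1,0}$ are abelian, and $[\fp,\fp]\subset\g_{++}$.
\item The form $\chi$ equals $(f_1,\cdot)$ on $\m_1$, equals $(f_\circ,\cdot)$ on $\g_{0,1}$, and vanishes on $\g_{1,0}$.
\item The form $\omega(x,y)=\chi([x,y])$ on $\fp$ has $\fa\oplus\g_{++}$ in its radical, and it pairs $\g_{0,1}/\fa$ perfectly with $\g_{1,0}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) holds because $\g_{0,2}=\g_{2,0}=0$. Part (2) holds because $f_\circ\in\g_{0,-1}$ and $f_1=f_2-f_\circ\in\g_{-1,-1}$. It follows that $\omega(x,y)=([f_1,x],y)$. For homogeneous $x,y\in\fp$, this vanishes unless one lies in $\g_{0,1}$ and the other in $\g_{1,0}$. The two kernels of the resulting pairing are the centralisers of $f_1$ in $\g_{0,1}$ and in $\g_{1,0}$. The first is $\fa$, and the second is zero because $\Gamma_1$ is good for $f_1$.
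\end{proof}

For a $\W^\kk(\g,\OO_1)$-module $X$, let $\HH^\bullet_\up(X)$ be the cohomology of $X\otimes\F(\fa)$ with the differential \eqref{eq:da}. Since $\chi(a_i)=(f_\circ,a_i)$, this is the reduction defined in \cite[\S4]{FN25}.

\begin{theorem}\label{thm:main}
For every $\kk\in\C$, there is an isomorphism of vertex algebras
$\HH^\bullet_\up(\W^\kk(\g,\OO_1))\simeq\delta_{\bullet,0}\,\W^\kk(\g,\OO_2)$.
\end{theorem}

Let $\KL^\kk(\g)$ be the Kazhdan--Lusztig category. At generic levels, such as $\kk\notin\mathbb{Q}$, it is semisimple, and its simple objects are the Weyl modules with $E$ simple. This is the only place where genericity enters.

\begin{theorem}\label{thm:modules}
For every $\kk\in\C$ and every Weyl module $M$, there is an isomorphism of $\W^\kk(\g,\OO_2)$-modules
\[
\HH^\bullet_\up(\HH^0_{\OO_1}(M))\simeq\delta_{\bullet,0}\,\HH^0_{\OO_2}(M).
\]
For generic $\kk$, the functors $\HH^0_\up\circ\HH^0_{\OO_1}$ and $\HH^0_{\OO_2}$ on $\KL^\kk(\g)$ are naturally isomorphic.
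\end{theorem}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:modules}}\label{sec:proof}
Write $\g_{0,1}=\fu\oplus\fa$, $\fv=\g_{1,0}$ and $\fl=\fa\ltimes\m_1$. By Lemma \ref{lem:linear},
\[
\fp=\fu\oplus\fv\oplus\fa\oplus\g_{++}=\fu\ltimes\fl=\fv\ltimes\m_2,
\]
and there are bases $(u_i)$ of $\fu$ and $(v_i)$ of $\fv$ with $\omega(u_i,v_j)=\delta_{i,j}$. The corresponding coordinate forms $u_i^*,v_i^*\in\fp^*$ vanish on $[\fp,\fp]$, and
\begin{equation}\label{eq:dual}
\chi\circ\ad u_i=v_i^*,\qquad\chi\circ\ad v_i=-u_i^*.
\end{equation}

Let $\A$ be the $\beta\gamma$-system with $\lb{\beta_i}{\gamma_j}=\delta_{i,j}$, placed in degree $0$. Consider the dg vertex algebras $\K_\fu=\A\otimes\F(\fu)$ and $\K_\fv=\A\otimes\F(\fv)$, whose differentials are the zero modes of
\[
R_\fu=\sum_i(\beta_i+\chi(u_i))\,\varphi^{u_i^*},\qquad R_\fv=\sum_i\gamma_i\,\varphi^{v_i^*}.
\]
These differentials pair off the free generators:
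\[
\gamma_i\mapsto\varphi^{u_i^*},\quad\varphi_{u_i}\mapsto\beta_i+\chi(u_i)\quad\text{in }\K_\fu;
\qquad
\beta_i\mapsto-\varphi^{v_i^*},\quad\varphi_{v_i}\mapsto\gamma_i\quad\text{in }\K_\fv.
\]
The negative modes of the generators supercommute. So each complex is the symmetric algebra of an acyclic complex, and $\HH(\K_\fu)=\HH(\K_\fv)=\C$.

The complexes $C(\fl,\chi;M)\otimes\K_\fu$ and $C(\m_2,\chi;M)\otimes\K_\fv$ have the same underlying space $M\otimes\F(\fp)\otimes\A$. On this space, define
\[
D_\fu=\Bigl(\sum_i\gamma_i\,u_i^\fl\Bigr)_{(0)},\qquad
D_\fv=\Bigl(\sum_i\beta_i\,v_i^{\m_2}\Bigr)_{(0)}.
\]

\begin{proposition}\label{prop:exchange}
The operators $D_\fu$ and $D_\fv$ are locally nilpotent, and
\[
\Phi=e^{-D_\fv}e^{-D_\fu}\colon\ C(\fl,\chi;M)\otimes\K_\fu\longrightarrow C(\m_2,\chi;M)\otimes\K_\fv
\]
is an isomorphism of complexes. It is an isomorphism of dg vertex algebras for $M=\V^\kk(\g)$, and of dg modules over them in general.
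\end{proposition}
\begin{proof}
Extend $L$ to $\A$ by giving $\beta_i$ weight $1$ and $\gamma_i$ weight $0$. Then $D_\fu$ preserves $L$, and it raises the $\Gamma_2$-degree of the factor $M\otimes\F(\fp)$ by one. For a fixed total weight, only finitely many of the finite-dimensional weight spaces of $M\otimes\F(\fp)$ occur, so this degree is bounded. Hence $D_\fu$ is locally nilpotent. For $D_\fv$, interchange the weights of $\beta_i$ and $\gamma_i$ and use $\Gamma_1$.

Both operators have cohomological degree $0$. As zero modes of even fields, they satisfy $[D,a_{(n)}]=(Da)_{(n)}$. Therefore $e^{\pm D}a_{(n)}e^{\mp D}=(e^{\pm D}a)_{(n)}$, so the exponentials are automorphisms of the vertex algebra, compatible with its action on modules. It remains to show that $\Phi$ carries one BRST charge to the other.

By \eqref{eq:wick} and \eqref{eq:dual},
\begin{align*}
D_\fu Q_\fl&=0,& D_\fu\varphi^{\chi|_\fl}&=-\sum_i\gamma_i\varphi^{v_i^*},& D_\fu\beta_i&=-u_i^\fl,\\
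D_\fv Q_{\m_2}&=0,& D_\fv\varphi^{\chi|_{\m_2}}&=\sum_i\beta_i\varphi^{u_i^*},& D_\fv\gamma_i&=v_i^{\m_2}.
\end{align*}
Moreover, $D_\fu$ kills $\gamma_i$ and $u_i^\fl$, and $D_\fv$ kills $\beta_i$ and $v_i^{\m_2}$, since $\fu$ and $\fv$ are abelian. Both kill $\varphi^{u_i^*}$ and $\varphi^{v_i^*}$, since $u_i^*$ and $v_i^*$ vanish on $[\fp,\fp]$. So both exponential series below stop after the linear term:
\begin{align*}
e^{-D_\fu}\bigl(Q_\fl+\varphi^{\chi|_\fl}+R_\fu\bigr)
&=Q_\fl+\sum_iu_i^\fl\varphi^{u_i^*}+\varphi^\chi+\sum_i\bigl(\beta_i\varphi^{u_i^*}+\gamma_i\varphi^{v_i^*}\bigr),\\
e^{D_\fv}\bigl(Q_{\m_2}+\varphi^{\chi|_{\m_2}}+R_\fv\bigr)
&=Q_{\m_2}+\sum_iv_i^{\m_2}\varphi^{v_i^*}+\varphi^\chi+\sum_i\bigl(\beta_i\varphi^{u_i^*}+\gamma_i\varphi^{v_i^*}\bigr).
\end{align*}
Here we used $\varphi^\chi=\varphi^{\chi|_\fl}+\sum_i\chi(u_i)\varphi^{u_i^*}=\varphi^{\chi|_{\m_2}}$. By \eqref{eq:semidirect}, the first two terms on each right-hand side add up to $Q_\fp$. The two right-hand sides are therefore equal.
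\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:modules}]
By Lemma \ref{lem:linear}, Proposition \ref{prop:nested} applies to $(f_1,\Gamma_1)$, $\fa$ and $\chi|_\fl$. Together with Proposition \ref{prop:exchange} and the K\"unneth formula, it gives quasi-isomorphisms
\begin{multline*}
\HH^0_{\OO_1}(M)\otimes\F(\fa)\hookrightarrow C(\fl,\chi;M)\hookrightarrow C(\fl,\chi;M)\otimes\K_\fu\\
\xrightarrow{\ \Phi\ }C(\m_2,\chi;M)\otimes\K_\fv\hookleftarrow C(\m_2,\chi;M)=C_{f_2}(M).
\end{multline*}
The first complex computes $\HH^\bullet_\up(\HH^0_{\OO_1}(M))$. The last computes $\HH^\bullet_{\OO_2}(M)$, which lies in degree $0$ by Proposition \ref{prop:nested}. For $M=\V^\kk(\g)$, every arrow is a homomorphism of dg vertex algebras, which proves Theorem \ref{thm:main}. For general $M$, every arrow is a module map over the corresponding homomorphism, which proves the first part of Theorem \ref{thm:modules}.

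Finally, let $\kk$ be generic. Every object $X$ of $\KL^\kk(\g)$ is functorially isomorphic to $\bigoplus_M\operatorname{Hom}(M,X)\otimes M$, where $M$ runs over the simple Weyl modules. Both functors are linear and commute with direct sums, so the isomorphisms above extend to a natural isomorphism.
\end{proof}

\section{Adjacent orbits in type $A$}\label{sec:A}
Let $\g=\sll_N$. Given intervals $I_1,\dots,I_n\subset\Z$ of total length $N$, take a basis $w_{r,c}$ $(c\in I_r)$ of $\C^N$. Put $\deg w_{r,c}=c$ and $fw_{r,c}=w_{r,c-1}$, with $w_{r,c}=0$ for $c\notin I_r$. This defines a grading $\Gamma$ of $\g$ and an element $f\in\g_{-1}$, whose Jordan type is given by the lengths of the intervals. By the graded Jordan normal form, every endomorphism of degree $-1$ of a $\Z$-graded $\C^N$ has this form. The next lemma is the familiar construction of good gradings from pyramids \cite{EK05}.

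\begin{lemma}\label{lem:pyramid}
If the intervals are totally ordered by inclusion, then $(f,\Gamma)$ is good.
\end{lemma}
\begin{proof}
Consider a non-zero map of degree $\delta$, commuting with $f$, from the block $[p,q]$ to the block $[p',q']$. The image of the top vector is non-zero and is killed by $f^{q-p+1}$. Hence $q+\delta\le q'$ and $p+\delta\le p'$. As one interval contains the other, $\delta\le0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:typeA}]
Let $\lambda$ and $\mu$ be the partitions of $\OO_1$ and $\OO_2$. By \cite{Bry73}, there are $i<j$ such that $\mu_i=\lambda_i+1$, $\mu_j=\lambda_j-1$, the other parts agree, and either $j=i+1$ or $\lambda_i=\lambda_j$. Put $a=\lambda_i$ and $b=\lambda_{i+1}=\dots=\lambda_j$. Since $\mu$ is a partition, $\lambda_r>a$ for $r<i$ and $\lambda_r<b$ for $r>j$.

Let $(f_1,\Gamma_1)$ be the good pair given by the nested intervals
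\[
I_r=[a-\lambda_r+1,\,a]\quad(r\le i),\qquad I_r=[b-\lambda_r+1,\,b]\quad(r>i).
\]
Define $\Gamma_2$ by lowering the degree of $w_{r,c}$ by one for all $r\ge j$. Define $f_\circ\in\g_{0,-1}$ by $f_\circ w_{i,c}=w_{j,c}$, and by zero on the other basis vectors. Then $f_2=f_1+f_\circ$ has $\Gamma_2$-degree $-1$.

The span of rows $i$ and $j$ is stable under $f_2$ and is generated by $w_{i,a}$ and $w_{j,b}$, so it has at most two Jordan blocks. Its $\Gamma_2$-degrees form the multiset $[1,a]\sqcup[0,b-1]$, and $f_2^{\,a}w_{i,a}=b\,w_{j,1}\ne0$. Its blocks are therefore $[0,a]$ and $[1,b-1]$. The intervals of $(f_2,\Gamma_2)$ are thus
\[
I_r\ (r<i),\qquad[0,a],\qquad[1,b]\ (i<r<j),\qquad[1,b-1],\qquad I_r-1\ (r>j).
\]
They are nested and have lengths $\mu_r$. So $f_2\in\OO_2$, and $(f_2,\Gamma_2)$ is good by Lemma \ref{lem:pyramid}.

Let $\h$ consist of the diagonal matrices, and choose positive roots containing all roots on which $\Gamma_1+\Gamma_2$ is positive. The bi-degree $(p,q)$ of a positive root satisfies $p+q\ge0$ and $|p-q|\le1$. So it is $(0,0)$, $(0,1)$ or $(1,0)$, or else $p,q>0$. This proves \eqref{star}.
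\end{proof}

\begin{corollary}
Let $\OO_1<\OO_2$ be any two comparable nilpotent orbits of $\sll_N$. For every $\kk\in\C$, a sequence of quantum Hamiltonian reductions takes $\W^\kk(\sll_N,\OO_1)$ to $\W^\kk(\sll_N,\OO_2)$. It takes $\HH^0_{\OO_1}(M)$ to $\HH^0_{\OO_2}(M)$ for every Weyl module $M$, and naturally for all $M\in\KL^\kk(\sll_N)$ if $\kk$ is generic.
\end{corollary}
\begin{proof}
Compose along a chain of adjacent orbits. Consecutive steps may assign to an intermediate orbit two different nested families of intervals. Up to conjugation, these are linked by moves which shift all rows $r\ge j$ by one, for some $j$, and keep the family nested. As in the last paragraph of the previous proof, each move satisfies \eqref{star} with $f_\circ=0$. Here $\fa=0$, because the second grading is good. So Theorems \ref{thm:main} and \ref{thm:modules} identify the corresponding $\W$-algebras and modules.
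\end{proof}

\end{document}
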